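# What the Data Say About the Concentration Parameter: Exact Information and Hyperprior Sensitivity in Dirichlet Process Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The concentration parameter $\alpha$ of a Dirichlet process mixture is usually given a Gamma hyperprior, in the hope that the data will correct a poor choice. We determine how far they can do so in the location–scale mixture of normals, with or without known estimation error, when the data come from that model. With $J$ units, the marginal likelihood is locally asymptotically normal, and the information for $\log\alpha$ is $\bar r\alpha\log J$. The constant $\bar r$ is obtained from an explicit linear integral equation and lies strictly between $0$ and $1/2$. The data therefore estimate $\alpha$ at the same rate as the unobserved partition, but with less than half of its information. We obtain a Bernstein–von Mises theorem for $\alpha$, the limiting posterior of the cluster count, and the exact amount by which the hyperprior continues to shift the posterior mean count.

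## 1. Introduction

Analysts who describe site effects, study effects or latent traits with a Dirichlet process mixture (DPM) must decide what to do about its concentration parameter $\alpha$. Since Escobar and West (1995), the usual choice has been a Gamma hyperprior that the data are expected to update. Experience suggests that the update is weak. Dorazio (2009) noted that inferences about clustering can be sensitive to the hyperprior, and Kyung et al. (2010) found difficulties with maximum likelihood estimation of $\alpha$. Lee (2026) calibrated the hyperprior to a judgment about the cluster count. In that paper's simulations, posterior counts under different hyperpriors were still apart at 200 sites. Behind these findings lies one question: how much information about $\alpha$ do the data contain?

The answer is classical when the partition is observed. The cluster count $K_J$ is then sufficient, $K_J/\log J\to\alpha$, and the information for $\log\alpha$ is asymptotically $\alpha\log J$ (Antoniak, 1974; Korwar & Hollander, 1973).

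When the partition is latent, most theory concerns data from a finite mixture. Miller and Harrison (2014) proved inconsistency of the cluster count for fixed $\alpha$, and Ascolani et al. (2023) gave cases in which a hyperprior restores consistency. Ascolani (2026) identified a transition at weight $J^{-1/2}$ in location mixtures. In that setting there is no true $\alpha$ to estimate. For infinite mixtures, Nguyen (2013), Bariletto et al. (2026) and T. Nguyen et al. (2026) bounded the error in the mixing measure when the components share one scale. We know of no earlier rate or efficiency bound for $\alpha$ in a location–scale DPM.

Two obstacles stand in the way. First, unrestricted location–scale normal mixtures are not identifiable (Teicher, 1960; see also N. Nguyen & Nguyen, 2026), so an accurate density estimate need not locate the components. Second, information about $\alpha$ accumulates through a growing number of very small components, each of which overlaps many larger ones.

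In this paper we show that the data behave as if they revealed only the number of components whose weight exceeds $J^{-r(v)}$. Here $v$ is the component's variance and $r$ solves a linear integral equation. This gives the exact information about $\alpha$ and the large-sample effect of the hyperprior.

Section 2 defines the model and the function $r$. Section 3 states the results and gives an example, and Section 4 discusses their scope. The Supplemental Materials contain the proofs.

## 2. The Resolution of a Mixture

### 2.1. Setup and Notation

We observe $Y=(\hat\tau_1,\dots,\hat\tau_J)$ from the model in Lee (2026, Section 2.1):

$$
\hat\tau_j\mid\tau_j\sim N(\tau_j,s_j^2),\qquad \tau_j\mid\mu_j,\sigma_j^2\sim N(\mu_j,\sigma_j^2),\qquad (\mu_j,\sigma_j^2)\mid G\overset{\text{iid}}{\sim}G,\qquad G\sim\mathrm{DP}(\alpha,G_0).
$$

The standard errors $s_j\ge0$ and the base measure $G_0$ are known. Taking $s_j=0$ gives the density model of Escobar and West (1995). We write $P_\alpha$ for the joint law, $m_\alpha(Y)$ for the marginal likelihood, and $K_J$ for the number of distinct pairs $(\mu_j,\sigma_j^2)$. Two assumptions hold throughout.

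**(A1)** $G_0$ has a bounded, positive, continuously differentiable density on $\mathbb R\times(0,\infty)$. Under $G_0$, both $\sigma^2$ and $\log\sigma^2$ have bounded densities, and $|\mu|+\sigma^2$ has a finite moment of some positive order.

**(A2)** There is an $s\ge0$ with $s_j\ge s$ for all $j$. For each $\delta>0$, the fraction of units with $s_j^2\le s^2+\delta$ has a positive lower limit.

The independent and conjugate normal–inverse-gamma base measures satisfy (A1). We call $s^2$ the *noise floor*, put $v=\sigma^2+s^2$, and let $H$ be the law of $x=(\mu,v)$ on $\mathcal X=\mathbb R\times(s^2,\infty)$. Limits are taken under $P_{\alpha_0}$ as $J\to\infty$, for an arbitrary fixed $\alpha_0>0$.

### 2.2. The Resolution Profile

Let $g(v,v')=\log\{(v+v')/|v-v'|\}$. The *resolution profile* $r$ and its mean $\bar r$ are defined by

$$
r(v)+\frac{3\alpha_0}{2}\int g(v,v')\,r(v')\,H(dx')=\frac12,\qquad \bar r=\int r\,dH. \tag{2.1}
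$$

**Proposition 1 (The resolution profile).** *Equation (2.1) has a unique solution in $L^2(H)$. The solution is continuous and satisfies $0\le r<1/2$. With $\bar g=\iint g\,dH\,dH$ and $g^*=\sup_v\int g(v,\cdot)\,dH<\infty$,*

$$
\frac1{2+3\alpha_0\bar g}\le\bar r\le\frac12\Big(1-\frac{3\alpha_0\bar g}{2+3\alpha_0g^*}\Big). \tag{2.2}
$$

Appendix A gives the proof. The right side of (2.1) corresponds to the parametric detection threshold $J^{-1/2}$. The integral measures how much of a component can be imitated by adjusting the others. Each of those has three parameters, which divide between the even and odd parts of the density, and this produces the factor $3/2$.

## 3. Information and Hyperprior Sensitivity

### 3.1. Information in the Marginal Likelihood

Put $I_J=\bar r\,\alpha_0\log J$. Let $N_J$ be the number of components of $G$ whose weight is at least $J^{-r(v)}$.

**Theorem 1 (Local asymptotic normality).** *There are statistics $Z_J=Z_J(Y)$, converging in law to $N(0,1)$, such that for every bounded sequence $h_J$,*

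$$
\log\frac{m_{\alpha_0\exp(h_J/\sqrt{I_J})}(Y)}{m_{\alpha_0}(Y)}=h_JZ_J-\frac{h_J^2}{2}+o_P(1).
$$

*Moreover, $Z_J=(N_J-I_J)/\sqrt{I_J}+o_P(1)$.*

By the convolution theorem (van der Vaart, 1998, Chapters 8–9), the best limiting variance for a regular estimator of $\log\alpha$ is $1/I_J$. Thus $\bar r$ is the efficiency of the data relative to the partition.

The proof studies the log volume spanned by the derivatives of the mixture with respect to its component parameters. We calculate this volume to leading order (Appendix B) and show that its fluctuation is a sum over components (Appendix C). Typical mixtures with nearly equal densities have nearly equal volumes, so the data determine $N_J$ to the required accuracy without locating any component (Appendix D). Components below the threshold can be absorbed by small changes in the others (Appendix E).

### 3.2. The Posterior Under a Gamma Hyperprior

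Put $\hat\alpha_J=\alpha_0\exp(Z_J/\sqrt{I_J})$ and $\beta=(1-\bar r)/\bar r$. Proposition 1 gives $\beta>1$.

**Theorem 2 (Posterior limits).** *Give $\alpha$ a fixed $\mathrm{Gamma}(a,b)$ hyperprior, with shape $a$ and rate $b$. The following limits hold in probability.*

*(a) The total variation distance between the posterior of $\log\alpha$ and $N(\log\hat\alpha_J,1/I_J)$ tends to zero.*

*(b) The posterior of $(K_J-\hat\alpha_J\log J)/\sqrt{\beta\alpha_0\log J}$ converges weakly to $N(0,1)$.*

*(c) For a second hyperprior $\mathrm{Gamma}(a',b')$,*

$$
E_{a',b'}(K_J\mid Y)-E_{a,b}(K_J\mid Y)\longrightarrow\beta\,\{(a'-a)-\alpha_0(b'-b)\}.
$$

By (a), the posterior median of $\alpha$ is an efficient estimator. In (b), the variance exceeds $\alpha_0\log J$, which is the asymptotic variance of the count for an analyst who knows $\alpha_0$ and has seen no data. By (c), adding one to the shape adds more than one cluster to the posterior mean in the limit. This shift does not vanish, although it eventually becomes small relative to the posterior standard deviation.

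### 3.3. Design-Conditional Hyperpriors

A hyperprior calibrated at the design size changes with $J$ and can remain as informative as the data.

**Corollary 3 (Weight of a calibrated prior).** *Use $\mathrm{Gamma}(a_J,b_J)$, where $a_J/\log J$ has a positive finite limit and $a_J/b_J=\alpha_0+O\{(\log J)^{-1/2}\}$. Then the posterior of $\log\alpha$ is within $o_P(1)$, in total variation, of*

$$
N\Big(\frac{a_J\log(a_J/b_J)+I_J\log\hat\alpha_J}{a_J+I_J},\ \frac1{a_J+I_J}\Big).
$$

For a stated mean count $\mu_K$ and a variance inflation factor $\mathrm{VIF}>1$, the closed-form calibration of Lee (2026) has $a_J=(\mu_K-1)/(\mathrm{VIF}-1)$ and $b_J=\log J/(\mathrm{VIF}-1)$. If $\mu_K=\alpha_0\log J+O(\sqrt{\log J})$, the limiting weight of the data is $\bar r/\{\bar r+(\mathrm{VIF}-1)^{-1}\}$. This is below $1/5$ at that paper's high-confidence setting ($\mathrm{VIF}=1.5$) and below $3/7$ at its medium setting ($\mathrm{VIF}=2.5$). Appendix F proves Theorem 2 and Corollary 3.

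### 3.4. Worked Example

Let $s=0$ and $\alpha_0=1$, and let $\sigma^2$ be inverse gamma with shape 2. For independent draws, $(v-v')/(v+v')$ has density $\tfrac34(1-u^2)$ on $[-1,1]$, so $\bar g=4/3$. The density of $\log v$ is at most $4e^{-2}$ and $\int g\,d\log v'=\pi^2/2$, so $g^*\le2.68$.

Then (2.2) gives $1/6\le\bar r\le0.31$. With a million units, $I_J$ lies between 2.3 and 4.3. Replacing $\mathrm{Gamma}(1,1)$ by $\mathrm{Gamma}(2,1)$ raises the posterior mean count by between 2.2 and 5 clusters in the limit.

## 4. Discussion

### 4.1. Choosing the Hyperprior

The concentration parameter can be learned from a normal mixture, but doubling the information requires squaring the number of units. Careful elicitation therefore matters in large studies as well as small ones. To first order, the information depends on the base measure only through the component variances.

### 4.2. Limitations and Future Directions

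Our results are first-order limits in $\log J$, and we have not established their accuracy at practical sample sizes. They assume that the data follow the DPM with a known base measure. They do not cover data from a finite mixture, components with a common variance, or item response likelihoods.

## References

Améndola, C., Ranestad, K., & Sturmfels, B. (2018). Algebraic identifiability of Gaussian mixtures. *International Mathematics Research Notices*. arXiv:1612.01129.

Antoniak, C. E. (1974). Mixtures of Dirichlet processes with applications to Bayesian nonparametric problems. *Annals of Statistics, 2*, 1152–1174.

Ascolani, F. (2026). Posterior concentration and adaptation of the mixing measure in Dirichlet process mixtures. arXiv:2606.29109.

Ascolani, F., Lijoi, A., Rebaudo, G., & Zanella, G. (2023). Clustering consistency with Dirichlet process mixtures. *Biometrika, 110*, 551–558.

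Bariletto, N., Le, D., Rinaldo, A., & Ho, N. (2026). Convergence rates for latent mixing measures in infinite homoscedastic location-scale mixture models. arXiv:2605.06845.

Brudnyi, Y. A., & Ganzburg, M. I. (1973). On an extremal problem for polynomials in $n$ variables. *Mathematics of the USSR-Izvestiya, 7*, 345–356.

Dorazio, R. M. (2009). On selecting a prior for the precision parameter of Dirichlet process mixture models. *Journal of Statistical Planning and Inference, 139*, 3384–3390.

Escobar, M. D., & West, M. (1995). Bayesian density estimation and inference using mixtures. *Journal of the American Statistical Association, 90*, 577–588.

Kane, D. (2017). A structure theorem for poorly anticoncentrated polynomials of Gaussians and applications to the study of polynomial threshold functions. *Annals of Probability, 45*, 1612–1679.

Korwar, R. M., & Hollander, M. (1973). Contributions to the theory of Dirichlet processes. *Annals of Probability, 1*, 705–711.

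Kyung, M., Gill, J., & Casella, G. (2010). Estimation in Dirichlet random effects models. *Annals of Statistics, 38*, 979–1009.

Last, G., & Penrose, M. (2017). *Lectures on the Poisson process*. Cambridge University Press.

Lee, J. (2026). Design-conditional prior elicitation for Dirichlet process mixtures: A unified framework for cluster counts and weight control. arXiv:2602.06301.

Miller, J. W., & Harrison, M. T. (2014). Inconsistency of Pitman–Yor process mixtures for the number of components. *Journal of Machine Learning Research, 15*, 3333–3370.

Nguyen, N. N., & Nguyen, X. (2026). Identifiability of infinite location-scale Gaussian mixtures. arXiv:2611.29836.

Nguyen, T., Le, D., Bariletto, N., & Ho, N. (2026). Local latent recovery in infinite Gaussian mixtures: Sharp near-polynomial rates. arXiv:2612.13478.

Nguyen, X. (2013). Convergence of latent mixing measures in finite and infinite mixture models. *Annals of Statistics, 41*, 370–400.

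Teicher, H. (1960). On the mixture of distributions. *Annals of Mathematical Statistics, 31*, 55–73.

van der Vaart, A. W. (1998). *Asymptotic statistics*. Cambridge University Press.

Yomdin, Y., & Comte, G. (2004). *Tame geometry with application in smooth analysis*. Springer.

---

# Supplemental Materials

We put $L=\log J$ and take $J$ large. The constants $c,C>0$ do not depend on $J$ and may change between lines. Until Appendix F we write $\alpha$ for $\alpha_0$, except where a range of values is stated. Functions carry the $L^2(\mathbb R)$ norm. The volume, $\mathrm{vol}$, of a finite family of vectors is the norm of their exterior product.

For a functional $U$ of a Poisson process $\eta$ with finite intensity $\alpha\lambda$, let $\Delta_zU=U(\eta+\delta_z)-U(\eta)$. We use the Mecke equation, the Poincaré inequality and the perturbation formula (Last & Penrose, 2017, Chapters 4, 18 and 19):

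$$
E\sum_{z\in\eta}u(z,\eta-\delta_z)=\alpha\!\int\! Eu(z,\eta)\,d\lambda,\qquad \operatorname{Var}U\le\alpha\!\int\! E(\Delta_zU)^2d\lambda,\qquad \partial_\alpha E_\alpha U=\int\! E_\alpha\Delta_zU\,d\lambda .
$$

We also use the Remez inequality of Brudnyi and Ganzburg (1973). For a polynomial $q$ of total degree at most $k$ on a planar rectangle $Q$, and a measurable $Q'\subset Q$,

$$
\sup_Q\|q\|\le(8|Q|/|Q'|)^k\sup_{Q'}\|q\|.
$$

It extends to polynomials with values in a Hilbert space by taking inner products.

## A. The Resolution Profile: Proof of Proposition 1

The kernel has the expansion

$$
g(v,v')=2\sum_{j\text{ odd}}j^{-1}e^{-j|\log v-\log v'|}. \tag{A.1}
$$

Each term is positive, continuous and positive definite. Since $\log v$ has a bounded density, $\sup_v\int g(v,\cdot)^2dH<\infty$. Thus $g$ defines a positive semidefinite Hilbert–Schmidt operator $\mathsf G$ on $L^2(H)$, and (2.1) has the unique solution $r=\frac12(1+\frac{3\alpha}2\mathsf G)^{-1}1$.

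Extend $g$ to the Green function $\log(|\zeta+\bar\zeta'|/|\zeta-\zeta'|)$ of the right half-plane, and extend $r$ by (2.1). For real $v'$ we have $g(\zeta,v')\le g(|\zeta|,v')$, so these functions are bounded in $L^2(H)$. By uniform integrability, $r$ is continuous and tends to $1/2$ at the boundary and at infinity. The open set $\{r<0\}$ is therefore relatively compact, and $r$ is superharmonic on it. The minimum principle shows that it is empty. Since $r\not\equiv0$ and $g>0$, we also have $r<1/2$.

The spectral measure of $\mathsf G$ at the function $1$ is a probability measure with mean $\bar g$. By the Schur test it is supported on $[0,g^*]$. The integral of the convex function $y\mapsto(2+3\alpha y)^{-1}$ against it is $\bar r$. Jensen's inequality and the chord bound give (2.2). ∎

For later use, put $\nu_*=\frac{3\alpha}2rH$. Then

$$
\int g(v,\cdot)\,d\nu_*=\tfrac12-r(v),\qquad \mathcal E:=\iint g\,d\nu_*d\nu_*=\tfrac{3\alpha}2\int r(\tfrac12-r)\,dH. \tag{A.2}
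$$

## B. Volumes Spanned by Normal Densities

### B.1. The Poisson Representation and the Log Volume

Let $\eta$ be a Poisson process of points $z=(t,x)$ with intensity $\alpha\lambda$, where $\lambda(dz)=\exp(-e^{-t})\,dt\,H(dx)$. Put $S=\sum e^{-t}$. The gamma process representation gives $G=S^{-1}\sum e^{-t}\delta_x$, with $S\sim\mathrm{Gamma}(\alpha,1)$ independent of $G$. Let $\phi_x$ be the $N(\mu,v)$ density, and put

$$
f_\eta=S^{-1}\sum e^{-t}\phi_x,\qquad \psi(z)=\sqrt J\,e^{-t}\phi_x,\qquad d(z)=Lr(v)-t,\qquad R=\{d\ge0\}.
$$

We work in a window $B_J=[-\log L,2L]\times Q_J$. Here $Q_J$ is any sequence of rectangles in $\overline{\mathcal X}\cap\{|\mu|\le L^C,\ L^{-C}\le v\le L^C\}$ that eventually contains every compact subset of $\mathcal X$. Let $N$ be the number of points of $\eta$ in $B_J$.

Each point in the window has three *columns*, $\partial_t\psi=-\psi$, $\partial_\mu\psi$ and $\partial_v\psi=\frac12\partial_\mu^2\psi$. Let $\mathbf D:\mathbb R^{3N}\to L^2$ have these columns, and define

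$$
V=\tfrac12\log\det(1+\mathbf D\mathbf D^*),\qquad A=(1+\mathbf D\mathbf D^*)^{-1/2},\qquad W=3\sum_{z\in\eta\cap B_J}d(z)_+ .
$$

For $z\in B_J$ we have $\Delta_zV=\frac12\log\det(1+M_z)$, where $M_z=D\psi(z)^*A^2D\psi(z)$ is a $3\times3$ matrix. Hence $0\le\Delta_zV\le2L$, and $\Delta_zV$ decreases when points are added to $\eta$. Also, $V$ is 1-Lipschitz in each singular value of $\mathbf D$.

A *fixed rectangle* is $Q=[-M,M]\times[v_-,v_+]\subset\mathcal X$ with $M\ge1$. Dividing $[v_-,v_+]$ into intervals of small length $\rho$ divides $Q$ into *cells*. The map $x\mapsto\phi_x$ is holomorphic on $\mathbb C\times\{\operatorname{Re}v>0\}$. Apply Cauchy's estimates at the center of a cell, with radii $M/\rho$ and $v_-/2$. They show that the Taylor polynomial $\phi^\flat$ of total degree

$$
k=\lceil4L/\log\{1/(C_Q\rho)\}\rceil \tag{B.1}
$$

approximates $\phi$ and its first five $\mu$-derivatives within $e^{-3L}$ on the cell. Note that $k/L$ is small when $\rho$ is small.

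### B.2. A Cauchy Determinant

**Lemma B.1.** *Let $\zeta_1,\dots,\zeta_n$ be distinct points in a fixed compact subset of the right half-plane, with $n\le CL$. For $e\in\{0,1\}$ and $p\in\{1,3\}$,*

$$
\log\mathrm{vol}\{\partial_\mu^{\,e+2i}\phi_{0,\zeta_j}:0\le i<p,\ j\le n\}=-p^2\sum_{j<j'}g(\zeta_j,\zeta_{j'})+O(L\log L).
$$

*Families with $e=0$ are orthogonal to families with $e=1$.*

*Proof.* Orthogonality follows from parity. Take Fourier transforms, with frequency $\xi$, and put $y=\xi^2/2$. Up to constants, the vectors become $y^i\exp(-\zeta_jy)$ in $L^2((0,\infty),y^{\pm1/2}dy)$. Without the weight $y^{\pm1/2}$, the assertion is Cauchy's determinant formula or its confluent form, with error $O(L)$.

To compare the norms, let $q_l$ be an unweighted orthonormal basis of the span. Integrating $(|q_l|^2)'$ gives $\sum_l|q_l(0)|^2=-2\operatorname{Re}\operatorname{tr}(d/dy)\le CL$. The span is translation invariant, so $\sup|q|^2\le CL\int|q|^2$ for each of its elements. The same bound holds after shifting all the exponents by $\pm1/L$. Using it near $y=0$, we obtain

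$$
L^{-C}\int|q|^2e^{-2y/L}dy\le\int|q|^2y^{\pm1/2}dy\le L^C\int|q|^2e^{2y/L}dy.
$$

The shifts change each $g(\zeta_j,\zeta_{j'})$ by $O(1/L)$. The factors $L^{\pm C}$ change the log volume by $O(L\log L)$. ∎

### B.3. The Upper Bound

**Lemma B.2.** *Fix $Q$, $C$ and $\varepsilon>0$. For large $J$, every set $T$ of at most $CL$ columns with positions in $Q$ satisfies*

$$
\log\mathrm{vol}(T)\le\sum_Td+(\mathcal E+\varepsilon)L^2,
$$

*where each column contributes the value of $d$ at its point.*

*Proof.* Remove the factors $\sqrt Je^{-t}$, and expand $\partial_\mu^a\phi_{\mu,v}$, $a\le2$, in powers of $\mu$. Use $\partial_\mu^2=2\partial_v$ and Cauchy's formula on the circle $|\zeta-v|=\delta$. This represents the column as an integral of the vectors $\phi_{0,\zeta}$ and $\partial_\mu\phi_{0,\zeta}$. The representing measure has total variation at most

$$
\sum_{j\ge0}\frac{M^j}{j!}\Big(\frac2\delta\Big)^{i_j}i_j!\le C_{Q,\delta},\qquad i_j=\lfloor(a+j)/2\rfloor .
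$$

By multilinearity, at a cost of $O(L)$ in log volume, it suffices to bound the volume when each column is replaced by one such vector. The replacements form an even family and an odd family. If a vector is repeated the volume is zero. Otherwise Lemma B.1 applies to each family with $p=1$.

Let $\tilde g$ be a partial sum of (A.1) with $\int\tilde g(v,\cdot)\,d\nu_*\ge\frac12-r(v)-\varepsilon'$ for all $v$. For small $\delta$, compactness gives $g(\zeta,\zeta')\ge\tilde g(v,v')-\varepsilon'$ on the circles. Let $\nu$ be the counting measure of the original positions in one family. Positive definiteness gives

$$
\tfrac12\iint\tilde g\,d\nu\,d\nu\ge L\iint\tilde g\,d\nu\,d\nu_*-\tfrac12L^2\mathcal E .
$$

The diagonal terms on the left contribute $O(L)$. The family therefore has log volume at most

$$
-L\int(\tfrac12-r)\,d\nu+\tfrac12\mathcal EL^2+C\varepsilon'L^2+O(L\log L).
$$

Add the bounds for the two families and restore the factors $e^{L/2-t}$. ∎

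### B.4. The Lower Bound

For a fixed number of generic components, nonvanishing of the volume is related to the nondefectivity theorem of Améndola et al. (2018). We need its size when the number of components grows.

**Lemma B.3.** $\liminf L^{-2}E(V-W)\ge\mathcal E$.

*Proof.* Fix $Q$ and its cells. Let $r_i$ be the minimum of $r$ on cell $i$, and let $H_i$ be the $H$-measure of that cell. Retain the points in cell $i$ with $0\le t\le Lr_i$. Pair them within the cell in order of $t$, discarding one if necessary. Discarding points can only decrease $V$.

Condition on the cell memberships and the values of $t$. Since $V\ge0$, we may work on the event, of probability tending to one, that there are $n\le CL$ pairs. The positions are conditionally independent. Their densities are at most $C_Q$ times the uniform density on their cells.

For the points of pair $p$, replace $\phi_x$ by $\phi^\flat_x\oplus e^{-2L}(1,\mu,\dots,\mu^5)$. The second summand lies in a copy of $\mathbb R^6$ used only by that pair. Form the three columns from the $\mu$-derivatives of orders $0,1,2$, as before. Each column changes by at most $e^{-L}$, so $V$ changes by $o(1)$. If $\Xi$ is the exterior product of these $6n$ unweighted derivatives, then

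$$
V\ge3\sum_{\text{retained}}(L/2-t)+\log\|\Xi\|-O(L). \tag{B.2}
$$

*Step 1: replacing the random positions.* The vector $\Xi$ is a polynomial of degree at most $3k$ in each position. For such a polynomial $q$ and one random position $X$, the Remez inequality gives $\Pr(\|q(X)\|\le u^{3k}\sup\|q\|)\le8C_Qu$. Hence $E\log\|q(X)\|\ge\log\sup\|q\|-C_Q'k$. Replacing the positions one at a time, we obtain

$$
E\log\|\Xi\|\ge\log\|\Xi(x_1,\dots,x_{2n})\|-2C_Q'kn
$$

for any deterministic positions in the respective cells.

*Step 2: merging each pair.* Place pair $p$ at $(0,v_p)$ and $(u,v_p)$. Within each cell, take the $v_p$ to be the midpoints of equal subintervals. The Wronskian of $u^3,u^4,u^5$ is $2u^9$, so Taylor expansion gives $\Xi=c_0^nu^{9n}\Xi_0+O(u^{9n+1})$. Here $c_0\ne0$ is an absolute constant, and $\Xi_0$ is the exterior product of the $\mu$-derivatives of orders $0,\dots,5$ at the points $(0,v_p)$.

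As a polynomial in $u$, $\Xi$ has degree at most $3kn$. Its coefficients are therefore at most $C^{kn}$ times its supremum on $[-1,1]$. Some $u\in[-1,1]$ thus gives $\log\|\Xi\|\ge\log\|\Xi_0\|-Ckn$.

*Step 3: evaluating the merged volume.* The extra summands add at least $e^{-4L}$ times the identity to the Gram matrix of the vectors in $\Xi_0$. The Taylor errors have squared operator norm at most $6ne^{-6L}$. This Gram matrix consequently dominates half the Gram matrix of the exact derivatives. Lemma B.1, applied with $p=3$ to both parities, gives

$$
\log\|\Xi_0\|\ge-9\sum_{p\ne p'}g(v_p,v_{p'})-O(L\log L).
$$

Cell $i$ contains $\frac\alpha2r_iH_iL+o_P(L)$ pairs. The double sum divided by $L^2$ is a Riemann sum with an integrable logarithmic singularity. Let $J\to\infty$ and then $\rho\to0$. It tends to the energy of $\frac\alpha2rH$ restricted to $Q$, which is at most $\mathcal E/9$. The losses of order $kn/L^2$ vanish by (B.1). Letting $Q$ increase to $\mathcal X$ in (B.2) gives

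$$
\liminf L^{-2}EV\ge\tfrac{3\alpha}2\int(r-r^2)\,dH-\mathcal E=\tfrac{3\alpha}2\int r^2dH+\mathcal E,
$$

where the equality uses (A.2). The first term on the right is $\lim L^{-2}EW$. ∎

## C. Linearization of the Log Volume

**Proposition C.1.** *(a) $E\int_{B_J}(\Delta_zV-3d_+)^2d\lambda=o(L^3)$, and hence $\operatorname{Var}(V-W)=o(L^3)$.*

*(b) Fix $Q$ and $\varepsilon>0$. With probability tending to one, $\|A\psi(z)\|\le e^{d(z)+\varepsilon L}$ for all $z$ with $x\in Q$.*

*Proof.* By the Cauchy–Binet formula, $p(T)=e^{-2V}\mathrm{vol}(T)^2$ is a probability distribution on sets of columns. Its entropy is at most $3N\log2$, so $V\le\sum_Tp(T)\log\mathrm{vol}(T)+2N$.

Let $T_R$ be the set of columns belonging to points in $R$. Then $\sum_Td=W-\sum_{T\triangle T_R}|d|$. A column with position outside $Q$ has log norm at most $d+L$, and the expected number of such columns is at most $CLH(Q^c)$. The event $N>CL$ has exponentially small probability for large $C$. Hadamard's inequality and Lemma B.2 now give

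$$
E\sum_Tp(T)\sum_{T\triangle T_R}|d|\le E(W-V)+\{\mathcal E+\varepsilon+CH(Q^c)+o(1)\}L^2 .
$$

Since $Q$ and $\varepsilon$ are arbitrary, Lemma B.3 shows that the left side is $o(L^2)$. The expected number of points with $|d|\le\varepsilon L$ is at most $2\alpha\varepsilon L$. It follows that $E\sum_Tp(T)|T\triangle T_R|=o(L)$.

Define the leverage $\ell(z,\eta)=-\partial_t\Delta_zV=\operatorname{tr}\{M_z(1+M_z)^{-1}\}$. For $z\in\eta$, differentiating the Cauchy–Binet sum shows that $\ell(z,\eta-\delta_z)$ is the $p$-mean number of columns of $z$ in $T$. The Mecke equation gives

$$
E\int_{B_J}|\ell(z,\eta)-3\cdot1_R(z)|\,d\lambda=o(L). \tag{C.1}
$$

For $t\ge0$, integration from $t$ to $2L$ gives

$$
|\Delta_zV-3d_+|\le1+\int_0^{2L}|\ell-3\cdot1_R|(t',x)\,dt'.
$$

On $t\ge0$ the factor $\exp(-e^{-t})$ is at least $1/e$, and $\{t<0\}$ has finite $\lambda$-measure. Also $|\Delta_zV-3d_+|\le2L$ throughout the window. These facts and (C.1) give the first claim in (a). The Poincaré inequality gives the second.

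For (b), note that $\|A\psi(z)\|\ge1$ implies $\ell\ge1/2$. Suppose that $\sqrt J\|A\phi_x\|>e^{L(r(v)+\varepsilon/2)}$, with $\varepsilon<1$. Then $\ell\ge1/2$ on a $t$-interval of length $\varepsilon L/2$ outside $R$. By (C.1), the $H$-measure of such $x$ tends to zero in probability. With probability tending to one, they therefore occupy less than half the area of every cell.

Apply the Remez inequality to $\sqrt JA\phi_x^\flat$ on each cell. It extends the bound to the whole cell at the cost of a factor $C16^k$ and the oscillation of $r$. Both are absorbed by $e^{\varepsilon L/2}$ when $\rho$ is small. ∎

## D. The Data Determine the Count Above the Threshold

Here and in Appendix E we use a polynomial approximation on the whole window. The function $\psi$ is holomorphic and bounded by $e^L$ on a complex $L^{-C}$-neighborhood of $B_J$. Truncating its Chebyshev series gives a polynomial $\psi^\flat$ of degree at most $L^C$ that approximates $\psi$ and $D\psi$ within $e^{-L}$ on $B_J$. For $\theta=(z_1,\dots,z_N)$, put $\Psi(\theta)=\sum_i\psi^\flat(z_i)$. Its values lie in a subspace of dimension at most $L^C$.

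### D.1. Nearby Densities Have Nearby Volumes

Suppose that $s>0$. Take $Q_J=[-L^{C_0},L^{C_0}]\times[s^2,L^{C_0}]$, with $C_0$ so large that $H(Q_J^c)\le L^{-5}$. Let $\mathcal F_J$ be the set of sums of at most $L^{0.99}$ terms $w\phi_x$, where $0\le w\le1$ and $x\in Q_J$.

**Proposition D.1.** *There is a set $\mathcal R_J$ of configurations with $P_\alpha(\eta\notin\mathcal R_J)\le CL^{-3}$, uniformly over $L^{-0.05}\le\alpha\le L^{0.05}$, such that the following hold for $\eta,\eta'\in\mathcal R_J$.*

*(a) If $\|f_\eta-f_{\eta'}\|\le L^3/\sqrt J$, then $|V(\eta)-V(\eta')|\le L^{1.4}$.*

*(b) If $f_\eta$ is within $L^3/\sqrt J$ of $\mathcal F_J$, then $V(\eta)\le L^{1.995}$.*

The covering argument is in the spirit of Yomdin and Comte (2004). Step 2 is an elementary form of the strong anticoncentration used by Kane (2017).

*Proof.* We first impose four requirements:

- all points with $t\le2L$ lie in $B_J$;
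- $1\le N\le L^{1.1}$;
- $\sum_{t>2L}e^{-t}\le e^{-L}$;
- $|\log S|\le L^{0.1}$.

They fail with probability $O(L^{-3})$ and imply $\|\Psi(\theta)-\sqrt JSf_\eta\|\le1$. Given $N$, the law of $\theta\in B_J^N$ is free of $\alpha$ and has density at most $C^N$.

Put $n=3N$, $\Phi(\theta)=(\theta,\Psi(\theta))$ and $\Omega=\partial_1\Phi\wedge\dots\wedge\partial_n\Phi$. Then $\Omega$ is a polynomial of degree $m\le L^C$, and $\log\|\Omega\|=V+o(1)$ on $B_J^N$.

*Step 1: a ball rarely contains a configuration of large volume.* Let $U$ be a ball in $L^2$ of radius $e^{L^{0.2}}$. The norm $\|\Omega\|$ is at most the sum of the absolute Jacobians of the projections of $\Phi$ onto $n$ coordinates. There are at most $L^{Cn}$ projections. By Bézout's theorem, each has at most $L^{Cn}$ nondegenerate preimages of any point. Each maps $B_J^N\cap\Psi^{-1}(U)$ into a cube of side $2e^{L^{0.2}}$. The area formula gives

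$$
\Pr\{\Psi(\theta)\in U,\ V\ge y\mid N\}\le\exp(-y+4L^{1.3}). \tag{D.1}
$$

*Step 2: the tangent plane usually varies slowly.* For a vector-valued polynomial $q$ of one variable and degree at most $m$,

$$
\operatorname{Leb}\{\|q'\|>u\|q\|\}\le Cm^2/u. \tag{D.2}
$$

For scalar $q$, this holds because $|q'/q|$ is at most $m$ divided by the distance to the nearest root. For vector $q$, project onto a standard Gaussian vector. At each point of the set in (D.2), the projected ratio exceeds $u/8$ with probability at least $1/2$. Fubini's theorem then gives (D.2).

Call $\theta$ *slow* if $\|\nabla^{j+1}\Omega(\theta)\|\le L^{C_1}\|\nabla^j\Omega(\theta)\|$ for every $j\le m$, in Hilbert–Schmidt norm. Apply (D.2) to each $\nabla^j\Omega$ along each coordinate. Each point has a bounded density on a box with sides at most $L^C$. For large $C_1$, a union bound shows that $\theta$ is slow with probability at least $1-L^{-3}$. At a slow point, Taylor's formula gives

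$$
\|\Omega(\tilde\theta)-\Omega(\theta)\|\le\tfrac12\|\Omega(\theta)\|\qquad\text{for }|\tilde\theta-\theta|\le\delta:=L^{-C_1}/3. \tag{D.3}
$$

*Step 3: slow configurations of small volume have few images.* Let $\theta$ be slow, and let $\pi$ be the orthogonal projection onto the tangent plane of $\Phi$ at $\theta$. By (D.3), the product of the cosines of the principal angles between the tangent planes at $\theta$ and $\tilde\theta$ is at least $1/2$. Thus $\|D\Phi\,y\|\le2\|\pi D\Phi\,y\|$ for all $y$, throughout the $\delta$-ball.

Every segment of length less than $\delta/2$ starting at $\pi\Phi(\theta)$ therefore lifts to a path in $O_\theta=\{\tilde\theta:\|\Phi(\tilde\theta)-\Phi(\theta)\|<\delta\}$. So $\pi\Phi(O_\theta)$ contains an $n$-dimensional ball of radius $\delta/2$. The Jacobian of $\pi\Phi$ on $O_\theta$ is at most $\frac32\|\Omega(\theta)\|$, and hence

$$
\operatorname{Leb}(O_\theta)\ge L^{-Cn}e^{-V(\theta)}.
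$$

Slow points whose images under $\Psi$ are at least 1 apart have disjoint sets $O_\theta$. These sets lie in a box of volume at most $L^{Cn}$. Summing over $N$, we find that $\{\Psi(\theta):\theta\text{ slow},\ V(\theta)\le y\}$ is covered by $\exp(y+L^{1.2})$ unit balls.

*Step 4: defining $\mathcal R_J$.* Multiply this set by all scalars in $[0,e^{2L^{0.1}}]$ and take the $e^{3L^{0.1}}$-neighborhood. Since $\|\Psi\|\le e^L$, discretizing the scalar at mesh $e^{-L}$ covers the result by $\exp(y+2L^{1.2})$ balls of radius $e^{L^{0.2}}$. Call their union $U_y$.

Require $\theta$ to be slow. For each integer $0\le y\le3L^{2.1}$, exclude the event $\{\Psi(\theta)\in U_y,\ V\ge y+L^{1.4}-1\}$. By (D.1), the excluded probability is $o(L^{-3})$. Under the hypothesis of (a),

$$
\|\Psi(\theta')-(S'/S)\Psi(\theta)\|\le e^{3L^{0.1}}.
$$

Thus $\Psi(\theta')\in U_{\lceil V(\eta)\rceil}$, and $V(\eta')\le V(\eta)+L^{1.4}$. Symmetry proves (a).

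Finally, a grid on the parameters covers $\{c\sqrt Jf:f\in\mathcal F_J,\ 0\le c\le e^{L^{0.1}}\}$ by $\exp(CL^{1.99})$ unit balls. Enlarge their radii to $e^{L^{0.2}}$. Exclude the event that $\Psi(\theta)$ lies in one of them and $V>L^{1.995}$. Its probability is again $o(L^{-3})$ by (D.1), and this proves (b). ∎

### D.2. Recovering the Count

Fix $\delta>0$, and define $f_\eta$ using the noise floor $s^2+\delta$. Average $\exp\{i\xi\hat\tau_j-(s^2+\delta-s_j^2)\xi^2/2\}$ over the units with $s_j^2\le s^2+\delta$. Given $G$, this average is unbiased for the Fourier transform of $f_\eta$. By (A2), its variance is at most $C/J$. That transform is bounded by $e^{-\delta\xi^2/2}$. Inversion over $|\xi|\le L$ therefore gives an estimator $\hat f$ with mean squared error at most $CL/J$. Uniformly in $G$,

$$
\Pr(\|\hat f-f_\eta\|>L^2/\sqrt J\mid G)\le CL^{-3}. \tag{D.4}
$$

**Proposition D.2.** *There is a statistic $Z_J(Y)$ that differs by $o_P(1)$ from both $\{\eta(R)-I_J\}/\sqrt{I_J}$ and $(N_J-I_J)/\sqrt{I_J}$.*

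*Proof.* Draw $G$ and $G'$ independently from the conditional law given $Y$. Multiply both by the same independent $S\sim\mathrm{Gamma}(\alpha,1)$. This gives two dependent copies $\eta,\eta'$ of the Poisson process.

At first, define all quantities with the floor $s^2+\delta$. By (D.4) and Proposition D.1(a), $|V(\eta)-V(\eta')|\le L^{1.4}$ with probability tending to one. Proposition C.1(a) then gives

$$
\int d_+\,d(\eta-\eta')=o_P(L^{3/2}). \tag{D.5}
$$

We obtain a second relation from the self-decomposability of the gamma process. Increase every $t$ in both configurations by $\varepsilon L$. The intensity becomes $\alpha\exp(-e^{\varepsilon L-t})\,dt\,dH$, which is at most $\alpha\lambda$. Restore the intensity $\alpha\lambda$ by adding the same independent Poisson process to both configurations. Their total masses remain equal, and the distance between their densities does not increase. Hence (D.5) holds for the new pair. The added points cancel, leaving

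$$
\int(d-\varepsilon L)_+\,d(\eta-\eta')=o_P(L^{3/2}).
$$

Subtract this from (D.5) and divide by $\varepsilon L$. With $u=\min\{1,d_+/(\varepsilon L)\}$, we obtain $\int u\,d(\eta-\eta')=o_P(\sqrt L)$. The variance of $\int(1_R-u)\,d\eta$ is at most $\alpha\varepsilon L$. Letting $\varepsilon\to0$ gives

$$
\eta(R)-\eta'(R)=o_P(\sqrt L). \tag{D.6}
$$

We now let $\delta\to0$. As a function of $(\sigma^2,\sigma'^2)$, the kernel $g$ differs between the two floors by at most $\log(1+2\delta/\sigma^2)$. This tends to zero in $L^2(G_0\otimes G_0)$. By the resolvent formula in Appendix A, the profile $r_\delta$ for the larger floor tends to $r$ in $L^2(G_0)$. The difference between the two counts has variance at most $\alpha L\int|r_\delta-r|\,dG_0$. Thus (D.6) also holds for the floor $s^2$.

We have $N_J=\eta\{d\ge\log S\}=\eta(R)+O_P(1)$, and $N_J$ is a function of $G$ alone. Let $\hat N_J$ be its conditional median given $Y$. The symmetrization inequality $\Pr(|N_J-\hat N_J|>y)\le2\Pr(|N_J-N_J'|>y)$ and (D.6) give $N_J-\hat N_J=o_P(\sqrt L)$. Take $Z_J=(\hat N_J-I_J)/\sqrt{I_J}$. ∎

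## E. Components Below the Threshold: Proof of Theorem 1

Let $\alpha_J=\alpha\exp(h_J/\sqrt{I_J})$. Fix $Q$ and $0<\varepsilon<1/2$, and put

$$
R^+=\{x\in Q,\ d\ge-2\varepsilon L\}\cup\{x\notin Q,\ t\le2L\}.
$$

The *hybrid process* has intensity $\alpha_J\lambda$ on $R^+$ and $\alpha\lambda$ elsewhere.

**Proposition E.1.** *The total variation distance between the laws of $Y$ under $P_{\alpha_J}$ and under the hybrid process tends to zero.*

*Proof.* Adding noise cannot increase the distance, so we may take every $s_j=s$. Let $\eta$ have intensity $\min(\alpha,\alpha_J)\lambda$. The two processes can be written, in some order, as $\eta+\xi'$ and $\eta+\xi'+\xi$. Here the three Poisson processes are independent, $\xi'$ may be empty, and $\xi$ has intensity $|\alpha_J-\alpha|\lambda$ off $R^+$.

The points of $\xi$ with $t>2L$ have total weight $O_P(e^{-2L})$. With probability tending to one no unit is drawn from them, so we delete them. The others have $x\in Q$ and $d<-2\varepsilon L$. Put $q=\sum_{z\in\xi}\psi(z)$.

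*Step 1: the window.* Take $Q_J=[-\omega,\omega]\times[s^2+1/\omega,\omega]$. Let $\omega\le\log L$ tend to infinity so slowly that the log density of $H$ has gradient at most $L$ on $Q_J$ and

$$
\sqrt L\,H(|\mu|\le1,\ \omega^2\le v\le2\omega^2)\to\infty.
$$

With probability tending to one, $\eta$ has a point in this last set with $t\le\sqrt L$. That point is outside the window. Every unnormalized mixture $F$ that contains it satisfies

$$
F(y)\ge\exp(-2\sqrt L-y^2/\omega^2),\qquad \int F\ge e^{-\sqrt L}. \tag{E.1}
$$

Condition on $\xi$, $\xi'$, $N$ and the points of $\eta$ outside $B_J$. We may assume that (E.1) holds, that $N\le L^{1.1}$, and that $\xi$ has at most $L$ points. Only $\theta\in B_J^N$ remains random.

*Step 2: imitating the extra points.* Let $u(\theta)\in\mathbb R^{3N}$ minimize $|u|^2+\|q-D\Psi(\theta)u\|^2$. Let $\mathcal G$ be the set of $\theta$ for which the minimum is at most $e^{-\varepsilon L}$. With $\mathbf D$ in place of $D\Psi$, the minimum would be $\|Aq\|^2$. Since $\|\mathbf D-D\Psi\|\le1$, the actual minimum is at most $3\|Aq\|^2$.

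The law of $\eta$ on $B_J$ is contiguous to its law under $P_\alpha$. Proposition C.1(b) therefore gives $\|Aq\|\le Le^{-\varepsilon L}$ with probability tending to one, so $\Pr(\mathcal G)\to1$ unconditionally. On $\mathcal G$,

$$
q=\mathbf Du+\varrho,\qquad |u|\le e^{-\varepsilon L/2},\qquad\|\varrho\|\le2e^{-\varepsilon L/2}.
$$

*Step 3: interpolation.* Fix a test $0\le\chi(Y)\le1$. Let $\Gamma(F)$ be its expectation for a sample from $F/\int F$. This is a smooth function of $F\in L^1$ when $\int F>0$. For $0\le\gamma\le1$, let $F_\gamma$ be the unnormalized mixture of $\eta+\xi'$ plus $\gamma q/\sqrt J$. Then

$$
\partial_\gamma\Gamma(F_\gamma)=u\cdot\nabla_\theta\Gamma(F_\gamma)+D\Gamma(F_\gamma)[\varrho/\sqrt J]. \tag{E.2}
$$

The last term is the covariance of $\chi$ with $J^{-1/2}\sum_j(\varrho/F_\gamma)(\hat\tau_j)$. Its square is at most $(\int\varrho^2/F_\gamma)/\int F_\gamma$. On $y^2\le6\omega L$, (E.1) gives $1/F_\gamma\le e^{o(L)}$. Elsewhere $|\varrho(y)|\le\sqrt JL^Ce^{-y^2/(4\omega)}$, because $\varrho$ involves only positions in $Q_J$. By (E.1), that region contributes at most $e^{-L+o(L)}$ to the integral. The last term in (E.2) is thus at most $e^{-\varepsilon L/2+o(L)}$ in absolute value on $\mathcal G$.

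For the first term, let $p$ be the density of $\theta$. Its logarithmic partial derivatives are at most $L$ in absolute value. Both $u$ and the minimum that defines $\mathcal G$ are rational functions of degree at most $L^C$. On each line in the $i$th coordinate direction, $1_{\mathcal G}u_i$ therefore has at most $L^C$ monotone pieces. The total variation of $1_{\mathcal G}u_ip$ on the line, including the endpoint jumps, is at most $L^Ce^{-\varepsilon L/2}$ times the integral of $p$ on that line.

Integrate by parts, use $0\le\Gamma\le1$, and sum over $i$. This gives

$$
|E\{1_{\mathcal G}\,u\cdot\nabla_\theta\Gamma(F_\gamma)\}|\le L^Ce^{-\varepsilon L/2}.
$$

Integrating (E.2) over $\gamma$ and removing the conditioning shows that $E\Gamma(F_1)-E\Gamma(F_0)\to0$, uniformly in $\chi$. ∎

*Proof of Theorem 1.* For a set $U$ of finite measure, put $\Lambda_U=(\alpha_J/\alpha)^{\eta(U)}e^{-(\alpha_J-\alpha)\lambda(U)}$. Under $P_\alpha$ it has mean one and second moment $\exp\{(\alpha_J-\alpha)^2\lambda(U)/\alpha\}$. The likelihood ratio of $Y$ under the hybrid process is $E(\Lambda_{R^+}\mid Y)$. By independence,

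$$
E|\Lambda_{R^+}-\Lambda_R|=E|\Lambda_{R^+\setminus R}-1|\le C\{\varepsilon+H(Q^c)\}^{1/2}.
$$

Since $Q$ and $\varepsilon$ are arbitrary, Proposition E.1 gives $E|m_{\alpha_J}/m_\alpha-E(\Lambda_R\mid Y)|\to0$.

The count $\eta(R)$ is Poisson with mean $I_J+O(1)$. Proposition D.2 therefore shows that $Z_J$ converges in law to $N(0,1)$ and that, uniformly over bounded $h_J$,

$$
\log\Lambda_R=h_JZ_J-h_J^2/2+o_P(1).
$$

Thus $\Lambda_R$ is within $o_P(1)$ of a function of $Y$. It is also bounded in $L^2$, so $E|\Lambda_R-E(\Lambda_R\mid Y)|\to0$. We conclude that

$$
E\,|m_{\alpha_J}/m_\alpha-\Lambda_R|\to0, \tag{E.3}
$$

uniformly over bounded $h_J$. This proves the expansion, and Proposition D.2 gives the assertion about $N_J$. ∎

## F. Posterior Limits: Proofs of Theorem 2 and Corollary 3

We again write $\alpha_0$ for the true value. Put $h=\sqrt{I_J}\log(\alpha/\alpha_0)$. By (E.3), for every $M$,

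$$
\int_{|h|\le M}\big|m_\alpha/m_{\alpha_0}-e^{hZ_J-h^2/2}\big|\,dh=o_P(1). \tag{F.1}
$$

### F.1. Posterior Tails

**Lemma F.1.** *Under a fixed Gamma hyperprior $\pi$, the posterior expectation of $(1+h^2)(1+\alpha)1\{|h|>M\}$ tends to zero in probability as $J\to\infty$ and then $M\to\infty$.*

*Proof.* Use the construction of Appendix D with the floor $s^2+1$. The derivative $\partial_\alpha E_\alpha V=\int E_\alpha\Delta_zV\,d\lambda$ is nonincreasing in $\alpha$. Proposition C.1(a), applied at $2\alpha_0$, shows that it is at least $cL^2$ on $(0,2\alpha_0]$. In particular, $E_{\alpha_0}V\ge cL^2$.

On the same interval, $E_\alpha(V-E_\alpha V)^4\le CL^6$. Indeed, given $N$, the functional $V$ has bounded differences $2L$, and $E(V\mid N)$ is $2L$-Lipschitz in $N$.

Let $\mathcal A_M$ be the event that $\hat f$ is within $L^2/\sqrt J$ of the set

$$
\{f_{\eta'}:\eta'\in\mathcal R_J,\ |V(\eta')-E_{\alpha_0}V|\le ML^{3/2}\}.
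$$

Then $P_{\alpha_0}(\mathcal A_M^c)\le CM^{-4}+o(1)$. We bound $P_\alpha(\mathcal A_M)$ in two ranges.

Suppose that $L^{-0.05}\le\alpha\le L^{0.05}$. By (D.4) and Proposition D.1(a), outside an event of probability $O(L^{-3})$, $\mathcal A_M$ implies $|V-E_{\alpha_0}V|\le(M+1)L^{3/2}$. The fourth moment bound gives $P_\alpha(\mathcal A_M)\le Ch^{-4}$ when $\alpha\in[\alpha_0/2,2\alpha_0]$ and $|h|\ge CM$. On the rest of this range, stochastic monotonicity of $V$ gives $P_\alpha(\mathcal A_M)\le CL^{-2}$.

Suppose that $\alpha<L^{-0.05}$. The mass left after $n=\lfloor L^{0.99}\rfloor$ stick-breaking steps is $\exp(-X/\alpha)$, where $X\sim\mathrm{Gamma}(n,1)$. With probability $1-O(L^{-3})$, this mass is at most $e^{-L}$ and the first $n$ atoms lie in $Q_J$. Then $f_\eta$ is within $1/\sqrt J$ of $\mathcal F_J$. Since $E_{\alpha_0}V\ge cL^2$, Proposition D.1(b) and (D.4) give $P_\alpha(\mathcal A_M)\le CL^{-3}$.

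The prior tail beyond $L^{0.05}$ is smaller than every power of $L^{-1}$. Hence

$$
E_{\alpha_0}\Big[1_{\mathcal A_M}\int_{|h|>CM}(1+h^2)(1+\alpha)\frac{m_\alpha}{m_{\alpha_0}}\,\pi(d\alpha)\Big]\le\frac{C}{M\sqrt L}+\frac CL .
$$

By (F.1), the reciprocal of $\int(m_\alpha/m_{\alpha_0})\,d\pi$ is $O_P(\sqrt L)$. The lemma follows. ∎

### F.2. Proof of Theorem 2

Part (a) follows from (F.1), Lemma F.1 and the continuity of the prior density.

For (b), write $\alpha^{(J)}=\alpha(\alpha+1)\cdots(\alpha+J-1)$. The prior probability of a partition depends on $\alpha$ only through $\alpha^{K_J}/\alpha^{(J)}$. Therefore

$$
E_\alpha(u^{K_J}\mid Y)=\frac{m_{u\alpha}(Y)\,(u\alpha)^{(J)}}{m_\alpha(Y)\,\alpha^{(J)}}.
$$

Take $u=\exp(y/\sqrt{I_J})$. Near $\alpha_0$, the derivative of $\log\alpha^{(J)}$ is $L+O(1)$. For fixed $h$ and $y$, Theorem 1 gives

$$
\log E_\alpha\big[e^{y(K_J-\alpha_0L)/\sqrt{I_J}}\mid Y\big]=y(Z_J+\beta h)+\beta y^2/2+o_P(1).
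$$

Given $h$, the conditional law of $(K_J-\alpha_0L)/\sqrt{I_J}$ is thus asymptotically $N(Z_J+\beta h,\beta)$. By (a), $h$ is asymptotically $N(Z_J,1)$. Mixing over $h$ by dominated convergence gives $N(Z_J/\bar r,\beta/\bar r)$. Since $\hat\alpha_JL=\alpha_0L+\sqrt{I_J}Z_J/\bar r+O_P(1)$, this proves (b).

For (c), let $\kappa_J(\alpha)=\sum_{i=0}^{J-1}\alpha/(\alpha+i)$. Given $K_J$ and $Y$, the density of $\alpha$ is proportional to $\alpha^{K_J+a-1}e^{-b\alpha}/\alpha^{(J)}$. Integration by parts gives

$$
E_{a,b}(K_J\mid Y)=E_{a,b}\{\kappa_J(\alpha)+b\alpha-a\mid Y\}. \tag{F.2}
$$

Put $c_*=(a'-a)-\alpha_0(b'-b)$ and $X=\kappa_J(\alpha)-\kappa_J(\alpha_0)$. Let $w$ be the ratio of the second prior density to the first, scaled so that $w(\alpha_0)=1$. Write $E$ and $E'$ for the two posterior expectations. Then

$$
E'X-EX=\operatorname{Cov}(X,w)/Ew.
$$

Both posteriors concentrate on bounded $h$, where $w\to1$ uniformly, so $Ew\to1$. For bounded $h$,

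$$
X=\alpha_0Lh/\sqrt{I_J}+O(1),\qquad w-1=c_*h/\sqrt{I_J}+O(1/L).
$$

For all $\alpha$, we have $|X|\le C\sqrt L|h|(1+\alpha)$ and $|w-1|\le C(1+w)|h|/\sqrt L$. Lemma F.1, applied to both hyperpriors, therefore controls the tails. Part (a) gives $E'X-EX\to c_*\alpha_0L/I_J=c_*/\bar r$. The remaining terms in (F.2) contribute $-c_*$, and the total is $\beta c_*$. ∎

### F.3. Proof of Corollary 3

By Stirling's formula, the prior law of $h$ is within $o(1)$ in total variation of the normal law with mean $\sqrt{I_J}\log\{a_J/(b_J\alpha_0)\}$ and variance $I_J/a_J$. This mean is bounded, and the variance has a positive finite limit.

The ratio $m_\alpha/m_{\alpha_0}$ has expectation one. We may therefore replace the prior by this normal law and restrict it to $|h|\le M$. The expected total variation error in the unnormalized posterior vanishes as $J\to\infty$ and then $M\to\infty$. By (F.1), the normalizing constant is bounded away from zero in probability, and the likelihood ratio may be replaced by $e^{hZ_J-h^2/2}$. Multiplying the two Gaussian factors gives the result. ∎
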